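# A short proof that the nerve of double categories is a Quillen embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moser constructed a nerve from double categories to double $(\infty,1)$-categories. She proved that it is right Quillen and homotopically fully faithful, and she characterised the double categories with fibrant nerve. We give a simpler proof. Its main step is a normal form for squares, which concerns only the zeroth layer of the nerve. Completeness and full faithfulness both follow from it, and the space direction of the nerve is handled formally. We also deduce Moser's theorem on 2-categories.

## 1. Introduction

Let $\mathrm{DblCat}$ carry the model structure for weakly horizontally invariant double categories [MSV]. Let $\mathrm{DblCat}^h_\infty$ be the model category of horizontally complete double $(\infty,1)$-categories. Let $\mathbb N$ be Moser's nerve and $\mathbb C$ its left adjoint. The definitions are recalled in §2.

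**Theorem A** (Moser [Mo, Theorem A]).

(a) *The functor $\mathbb N\colon \mathrm{DblCat}\to\mathrm{DblCat}^h_\infty$ is right Quillen.*

(b) *The counit $\mathbb C\mathbb N\mathbb A\to\mathbb A$ is a weak equivalence for every double category $\mathbb A$. In particular, $\mathbb N$ is homotopically fully faithful.*

(c) *$\mathbb N\mathbb A$ is fibrant if and only if $\mathbb A$ is weakly horizontally invariant.*

### Previous work

To my knowledge, the proof in [Mo] is the only one in the literature. Analogues for 2-categories in other models are due to Campbell [Ca], Ozornova–Rovelli [OR] and Gagna–Harpaz–Lanari [GHL].

For (a), Moser uses the theorem that $\mathrm{DblCat}$ is a model category enriched over Lack's model category of 2-categories, together with characterisations of the cofibrations in both. She describes the boundaries and horns of truncated orientals dimension by dimension, and separately computes $\mathbb C$ on the nerve of the free isomorphism. For (b), she presents $\mathbb C\mathbb N\mathbb A$ by seven families of generating squares, with relations from all higher simplices. She then argues briefly that these relations make the counit faithful.

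### What is new

The theorem is Moser's, and only the proof is new. The nerve $\mathbb N\mathbb A$ is a trisimplicial set. Let $\mathbb N_0\mathbb A$ be its zeroth layer in the space direction. The proof rests on two observations.

1. The map $\mathbb C\mathbb N_0\mathbb A\to\mathbb A$ is a trivial fibration (Proposition 4). Only three families of squares occur, and every square has an explicit normal form. The completeness condition in (a) follows from a special case.
2. The $n$th layer of $\mathbb N\mathbb A$ is $\mathbb N_0[\mathbb E_n,\mathbb A]$ for a contractible double category $\mathbb E_n$. So (b) comes down to
$$\mathbb C\mathbb N\mathbb A\simeq\operatorname{hocolim}_n\mathbb C\mathbb N_0[\mathbb E_n,\mathbb A]\simeq\operatorname{hocolim}_n[\mathbb E_n,\mathbb A]\simeq\mathbb A .$$

The proof of Theorem A occupies §§3–5. It computes no boundary or horn. It does not use Lack's model structure, the monoidality or enrichment theorems for $\mathrm{DblCat}$ as a model category, or any lemma of [Mo]. The use of the localisation criterion and the lifting argument for (c) are as in [Mo]. Section 6 deduces Theorem B of [Mo]. The separate comparison of two nerves of a 2-category [Mo, Theorem C] is not treated.

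The normal form adapts the usual coherence argument for pseudofunctors. Compare [Du, Ca] for nerves and [Sh, FS] for double pseudofunctors. The idea that the zeroth layer carries all the information comes from Joyal and Tierney [JT].

## 2. Definitions and quoted results

### Double categories

We write composites in diagrammatic order. Thus $\alpha|\beta$ is the horizontal composite with $\alpha$ on the left, and $\alpha/\beta$ is the vertical composite with $\alpha$ on top.

A *boundary* consists of four arrows that could frame a square. A double functor is *fully faithful on squares* if it is bijective on the squares with each given boundary. A double category is *chaotic* if every boundary frames exactly one square. A double functor into a chaotic double category is just a functorial assignment on objects and arrows.

A *2-cell* $f\Rightarrow g$ is a square with top $f$, bottom $g$ and identity sides. The objects, horizontal arrows and 2-cells of $\mathbb A$ form a 2-category $\mathbf H\mathbb A$. There is also a 2-category $\mathcal V\mathbb A$. Its objects are the vertical arrows, and its 1-cells are the squares. Its 2-cells $\alpha\Rightarrow\gamma$ are the pairs of 2-cells $(\theta,\theta')$ with $\alpha/\theta'=\theta/\gamma$.

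A double category $\mathbb A$ is *weakly horizontally invariant* if the following holds. For all equivalences $f\colon a\to b$ and $f'\colon a'\to b'$ in $\mathbf H\mathbb A$ and every vertical arrow $v\colon b\to b'$, some square with top $f$, bottom $f'$ and right side $v$ is an equivalence in $\mathcal V\mathbb A$.

We write $\mathbb H\mathcal K$ and $\mathbb V\mathcal K$ for a 2-category $\mathcal K$ placed horizontally and vertically. We quote the basic properties of the two structures needed to state Theorem A.

**(M) The model structure** [MSV, §3, Theorem 3.26]. Its fibrant objects are the weakly horizontally invariant double categories. Its trivial fibrations are the double functors that are surjective on objects, full on horizontal and vertical arrows, and fully faithful on squares. Double biequivalences are weak equivalences. In particular, so is any double functor that is surjective on objects and on vertical arrows, full on horizontal arrows, and fully faithful on squares.

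**(G) The Gray tensor product** [Bö; MSV, §7]. This is a closed symmetric monoidal structure $\otimes$ on $\mathrm{DblCat}$ whose unit is terminal. Its internal hom $[-,-]$ consists of double functors, pseudonatural transformations and modifications. In particular, double functors $\mathbb V[1]\otimes\mathbb H\mathcal K\to\mathbb A$ are 2-functors $\mathcal K\to\mathcal V\mathbb A$.

The projection $\mathbb A\otimes\mathbb B\to\mathbb A\times\mathbb B$ is bijective on objects and is a trivial fibration. In each direction, the arrows of $\mathbb A\otimes\mathbb B$ are generated by pairs $(f,b)$ and $(a,g)$ of an arrow and an object, subject only to functoriality in $f$ and in $g$.

### The nerve

Let $O(n)$ be the 2-category with objects $0,\dots,n$, with 1-cells freely generated by $e_{ij}\colon i\to j$ for $i<j$, and with exactly one 2-cell between any two parallel 1-cells. This is Moser's $O_2^\sim(n)$. Indeed, the nonempty hom-posets of the truncated oriental have least elements, so inverting their arrows leaves exactly one arrow between any two objects. The evident map $\mathbb HO(n)\to\mathbb H[n]$ is a trivial fibration.

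Let $\widetilde O(n)$ be obtained from $O(n)$ by freely extending each $e_{ij}$ to an adjoint equivalence, with adjoint $e_{ji}$. Its underlying category is free on the $e_{ij}$ with $i\ne j$. Put
$$\mathbb E_n=\mathbb H\widetilde O(n),\qquad \mathbb X_{m,k}=\mathbb VO(k)\otimes\mathbb HO(m),\qquad (\mathbb N\mathbb A)_{m,k,n}=\mathrm{DblCat}(\mathbb X_{m,k}\otimes\mathbb E_n,\mathbb A).$$
A monotone map $\phi$ acts by $e_{ij}\mapsto e_{\phi i,\phi j}$, where $e_{ii}$ is an identity. By (G), $\mathbb X_{m,k}$ is chaotic and its transpose is $\mathbb X_{k,m}$.

We regard bisimplicial sets as trisimplicial sets constant in $n$. The $n$th *layer* of a trisimplicial set $X$ is the bisimplicial set $X^{(n)}=X_{\bullet,\bullet,n}$. Put $\mathbb N_0\mathbb A=(\mathbb N\mathbb A)^{(0)}$. For a bisimplicial set $Y$, and with $\Delta^n$ placed in the third variable, there are natural isomorphisms
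$$\mathbb C(Y\times\Delta^n)\cong\mathbb CY\otimes\mathbb E_n,\qquad (\mathbb N\mathbb A)^{(n)}\cong\mathbb N_0[\mathbb E_n,\mathbb A].\tag{1}$$
The first holds because both sides preserve colimits in $Y$ and agree on representables. The second is the tensor–hom adjunction.

### Model categories

In the Reedy model structure on bisimplicial spaces, the cofibrations are the monomorphisms. The trivial cofibrations are generated by the pushout products of monomorphisms of bisimplicial sets with horn inclusions.

Write $(K\boxtimes L)_{m,k}=K_m\times L_k$. Let $\mathrm{Sp}^m\subseteq\Delta^m$ be the spine and $I$ the free isomorphism. Then $\mathrm{DblCat}^h_\infty$ is the left Bousfield localisation of the Reedy structure at the maps
$$\mathrm{Sp}^m\boxtimes\Delta^k\to\Delta^m\boxtimes\Delta^k,\qquad \Delta^m\boxtimes\mathrm{Sp}^k\to\Delta^m\boxtimes\Delta^k,\qquad \Delta^0\boxtimes\Delta^k\to NI\boxtimes\Delta^k.\tag{2}$$

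We use three general facts.

**(H1)** Let $F$ be a functor from simplicial sets to a model category that preserves colimits and cofibrations. If $F$ sends each $\Delta^n\to\Delta^0$ to a weak equivalence, then it preserves trivial cofibrations [Ho, Proposition 3.6.8].

**(H2)** A left Quillen functor remains left Quillen after localising its source at a set of maps between cofibrant objects, provided it sends those maps to weak equivalences. Equivalently, its right adjoint must send fibrant objects to local objects [Hi, §§3.1, 3.3].

**(H3)** Derived left Quillen functors preserve homotopy colimits [DHKS]. A simplicial set is naturally the homotopy colimit over $\Delta^{\mathrm{op}}$ of its sets of simplices [Hi, §18.7]. Applied levelwise, this says that a bisimplicial space is naturally the homotopy colimit of its layers.

## 3. Three lemmas

**Lemma 1.** *$\mathbb E_n$ is chaotic.*

*Proof.* Put $t_i=e_{in}$. For each 1-cell $p\colon i\to j$ of $\widetilde O(n)$ we define an invertible 2-cell $\tau_p\colon p|t_j\Rightarrow t_i$. For $f=e_{ij}$ with $i<j$, take the unique such 2-cell of $O(n)$. For its adjoint $g$, with counit $\zeta\colon g|f\Rightarrow 1$, take $\tau_g=(g|\tau_f^{-1})/(\zeta|t_j)$. Extend to all 1-cells by $\tau_1=1$ and $\tau_{p|q}=(p|\tau_q)/\tau_p$.

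We claim that every 2-cell $\sigma\colon p\Rightarrow q$ between 1-cells $i\to j$ satisfies
$$\sigma|t_j=\tau_p/\tau_q^{-1}.$$
This holds for the 2-cells coming from $O(n)$, because parallel 2-cells there are equal. It holds for the counits by the definition of $\tau_g$, and for the units by a triangle identity. It is preserved by inverses, whiskering and composition, which proves the claim.

Since $t_j$ is an equivalence, the displayed equation has exactly one solution $\sigma$ for given $p$ and $q$. ∎

**Lemma 2.** *For every $\mathbb A$, the maps $\mathbb A\otimes\mathbb E_n\to\mathbb A$ and $s\colon\mathbb A\to[\mathbb E_n,\mathbb A]$ induced by $\mathbb E_n\to\mathbb E_0$ are weak equivalences.*

*Proof.* The double category $\mathbb E_n$ is chaotic and has a horizontal arrow between any two objects. So both maps in $\mathbb A\otimes\mathbb E_n\to\mathbb A\times\mathbb E_n\to\mathbb A$ are weak equivalences, by (G) and (M).

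Evaluation at $0$ gives a map $r$ with $rs=1$. Choose $H\colon\mathbb E_1\otimes\mathbb E_n\to\mathbb E_n$ that is the identity at one end of $\mathbb E_1$ and constant at $0$ at the other. This is possible because the source has only identity vertical arrows and a free horizontal category, so its remaining generators may be sent to any arrows with the required endpoints.

By adjunction, $H$ gives a map $[\mathbb E_n,\mathbb A]\otimes\mathbb E_1\to[\mathbb E_n,\mathbb A]$ with ends $1$ and $sr$. By the first paragraph, the two end inclusions are sections of the same weak equivalence. Hence $sr=1$ in the homotopy category, and $s$ is a weak equivalence. ∎

**Lemma 3.** *The objects of $\mathbb CX$ are the elements of $X_{0,0,0}$. Its vertical category is free on the nondegenerate elements of $X_{0,1,0}$. Its horizontal category is free on the nondegenerate elements of $X_{1,0,0}$, together with two opposite arrows for each nondegenerate element of $X_{0,0,1}$. Consequently, $\mathbb C$ sends monomorphisms to cofibrations.*

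*Proof.* Forgetting squares is a functor from double categories to pairs of categories with a common set of objects. It preserves colimits, because adding one square for each boundary is right adjoint to it. The stated description also preserves colimits in $X$, since it takes free categories on reflexive graphs built from $X$ by colimits. The two agree naturally on representables by (G), and hence everywhere.

So for a monomorphism $X\to Y$, the objects and arrows of $\mathbb CY$ are obtained from those of $\mathbb CX$ by freely adjoining generators. To lift against a trivial fibration, lift the new objects and then the new generating arrows. Each square then has a unique lift with the prescribed boundary. By uniqueness, these lifts form a double functor that extends the given one. ∎

## 4. The zeroth layer

**Proposition 4.** *For every $\mathbb A$, the restriction $\pi\colon\mathbb C\mathbb N_0\mathbb A\to\mathbb A$ of the counit is a trivial fibration. In particular, $\mathbb C\mathbb N_0$ preserves weak equivalences.*

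*Proof.* The double category $\mathbb B=\mathbb C\mathbb N_0\mathbb A$ is a colimit with one copy of $\mathbb X_{m,k}$ for each simplex $x\colon\mathbb X_{m,k}\to\mathbb A$. The coprojections $\hat x\colon\mathbb X_{m,k}\to\mathbb B$ are compatible with simplicial operators and satisfy $\pi\hat x=x$.

The simplices with $m,k\le1$ are the objects, arrows and squares of $\mathbb A$. So each such cell $z$ has a lift $\hat z$, compatibly with boundaries and identities. By Lemma 3, $\pi$ is bijective on objects, and hence it is full on arrows. It remains to show that $\pi$ is fully faithful on squares.

**Step 1: two relations.** The 2-category $O(2)$ is free on a triangle with an invertible 2-cell. So a $(2,0)$-simplex is a composable pair $f,g$ with an invertible 2-cell $\theta\colon f|g\Rightarrow h$. Its coprojection gives an invertible 2-cell
$$\langle\theta\rangle\colon\hat f|\hat g\Rightarrow\hat h,$$
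which also depends on $f$ and $g$. When $\theta$ is the identity of $f|g$, we write $\mu_{f,g}$ for $\langle\theta\rangle$.

By (G), a $(2,1)$-simplex is such a triangle in $\mathcal V\mathbb A$. That is, it consists of squares $\alpha,\beta,\gamma$ and invertible 2-cells $\theta,\theta'$ with $(\alpha|\beta)/\theta'=\theta/\gamma$. Its coprojection shows that
$$(\hat\alpha|\hat\beta)/\langle\theta'\rangle=\langle\theta\rangle/\hat\gamma .$$
We need two cases. In the first, $\theta$ and $\theta'$ are identities. In the second, $\alpha$, $\beta$ and the upper 2-cell are identities. These give
$$(\hat\alpha|\hat\beta)/\mu_{f',g'}=\mu_{f,g}/\widehat{\alpha|\beta},\qquad\qquad \langle\theta\rangle=\mu_{f,g}/\hat\theta.\tag{3}$$
In the first equation, $f,g$ are the tops of $\alpha,\beta$ and $f',g'$ are their bottoms.

**Step 2: contracting paths.** By Lemma 3, a horizontal arrow of $\mathbb B$ is uniquely a path $p=\hat f_1|\cdots|\hat f_r$ with $r\ge0$ and no $f_i$ an identity. The $f_i$ define a simplex $x_p\colon\mathbb X_{r,0}\to\mathbb H[r]\to\mathbb A$. Let
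$$\kappa_p\colon p\Rightarrow\widehat{\pi p}$$
be the image under $\hat x_p$ of the unique 2-cell $e_{01}|\cdots|e_{r-1,r}\Rightarrow e_{0r}$. Then $\kappa_p$ is invertible, and both $\pi\kappa_p$ and $\kappa_{\hat f}$ are identities. Moreover,
$$\kappa_{p|q}=(\kappa_p|\kappa_q)/\mu_{\pi p,\pi q},\tag{4}$$
because the two sides are images under $\hat x_{p|q}$ of parallel 2-cells in a chaotic double category.

Steps 1 and 2 have transposed versions. In particular, each vertical arrow $u$ of $\mathbb B$ gives a horizontally invertible square $\kappa_u$ with left side $u$, right side $\widehat{\pi u}$, and identity top and bottom.

**Step 3: standard squares.** Let $b$ be a boundary in $\mathbb B$ with top $p$, bottom $p'$, left side $u$ and right side $v$. For a square $\alpha$ of $\mathbb A$ with boundary $\pi b$, put
$$[\alpha]_b\;=\;\kappa_u\,|\,(\kappa_p/\hat\alpha/\kappa_{p'}^{-1})\,|\,\kappa_v^{-1}\;=\;\kappa_p\,/\,(\kappa_u|\hat\alpha|\kappa_v^{-1})\,/\,\kappa_{p'}^{-1}.$$
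The two expressions agree by interchange. Call these squares *standard*. The square $[\alpha]_b$ has boundary $b$, and $\pi[\alpha]_b=\alpha$. So it suffices to prove that every square of $\mathbb B$ is standard.

Identity squares are standard. In a horizontal composite $[\alpha]|[\beta]$, the inner factors $\kappa_v^{-1}|\kappa_v$ cancel. Let $q$ and $q'$ be the top and bottom of $[\beta]$. By interchange, (3) and (4), what remains between the two outer factors is
$$(\kappa_p|\kappa_q)\,/\,(\hat\alpha|\hat\beta)\,/\,(\kappa_{p'}|\kappa_{q'})^{-1}\;=\;\kappa_{p|q}\,/\,\widehat{\alpha|\beta}\,/\,\kappa_{p'|q'}^{-1}.$$
Hence $[\alpha]|[\beta]=[\alpha|\beta]$. By transposition, $[\alpha]/[\beta]=[\alpha/\beta]$. So the standard squares form a double subcategory $\mathbb B'\subseteq\mathbb B$ containing all objects and arrows.

**Step 4: every square is standard.** Each $\hat\alpha$ is standard. By (4), $\kappa_{\hat f|\hat g}=\mu_{f,g}$, so (3) gives $\langle\theta\rangle=[\theta]$. By Step 3, its inverse is $[\theta^{-1}]$. The same holds for vertical triangles.

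Now take any boundary in $\mathbb X_{m,k}$. We can fill it by contracting each side to a single edge, using triangles and their inverses, and inserting a possibly degenerate $(1,1)$-face. Since $\mathbb X_{m,k}$ is chaotic, every one of its squares is such a composite. Hence every coprojection $\hat x$ lands in $\mathbb B'$. As $\mathbb B$ is the colimit, $\mathbb B'=\mathbb B$. ∎

## 5. Proof of Theorem A

**(a)** We first show that $\mathbb C$ is left Quillen for the Reedy structure. It preserves cofibrations by Lemma 3. For each bisimplicial set $Y$, the functor $K\mapsto\mathbb C(Y\times K)$ preserves trivial cofibrations, by (1), Lemma 2 and (H1). Given a monomorphism $Y'\to Y$ and a horn $\Lambda\subset\Delta^n$, consider
$$Y\times\Lambda\longrightarrow (Y\times\Lambda)\cup(Y'\times\Delta^n)\longrightarrow Y\times\Delta^n .$$
The first map is a pushout of $Y'\times\Lambda\to Y'\times\Delta^n$. So $\mathbb C$ sends both it and the composite to trivial cofibrations. By two-out-of-three, $\mathbb C$ sends the second map to a weak equivalence, as required.

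By (H2), it remains to show that $\mathbb C$ sends the maps (2) to weak equivalences.

The first of them is sent to a section of
$$\mathbb VO(k)\otimes\mathbb HO(m)\to\mathbb VO(k)\otimes\mathbb H[m].$$
This is a weak equivalence by (G), because the corresponding map of cartesian products is a trivial fibration. The second is treated in the same way.

For a preorder $P$, the double category $\mathbb HP\times\mathbb V[k]$ is chaotic and has at most one arrow of each kind between two objects. A map to it from $\mathbb X_{m,l}$ is therefore just a pair of monotone maps $[m]\to P$ and $[l]\to[k]$. Thus
$$\mathbb N_0(\mathbb HP\times\mathbb V[k])=NP\boxtimes\Delta^k.$$
So the third map in (2) is $\mathbb N_0$ applied to a section of the projection $\mathbb HI\times\mathbb V[k]\to\mathbb V[k]$. This projection is a weak equivalence by (M), and Proposition 4 applies.

**(b)** By (1), the inclusion $\mathbb N_0\mathbb A\to\mathbb N\mathbb A$ is given on $n$th layers by
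$$\mathbb N_0s\colon\mathbb N_0\mathbb A\to\mathbb N_0[\mathbb E_n,\mathbb A].$$
By Lemma 2 and Proposition 4, $\mathbb C$ sends each of these maps to a weak equivalence. Since $\mathbb C$ is left Quillen and all bisimplicial spaces are cofibrant, (H3) shows that $\mathbb C\mathbb N_0\mathbb A\to\mathbb C\mathbb N\mathbb A$ is a weak equivalence. Its composite with the counit is $\pi$, so the counit is a weak equivalence. For fibrant $\mathbb A$, the counit is the derived counit, because $\mathbb N\mathbb A$ is cofibrant.

**(c)** If $\mathbb A$ is weakly horizontally invariant, then $\mathbb N\mathbb A$ is fibrant by (a).

Conversely, suppose that $X=\mathbb N\mathbb A$ is fibrant. Then $X_{0,1}\to X_{0,0}\times X_{0,0}$ is a Kan fibration. The edges of $X_{0,0}$ and $X_{0,1}$ are the adjoint equivalences in $\mathbf H\mathbb A$ and $\mathcal V\mathbb A$ respectively. Given $f,f',v$ as in the definition of weak horizontal invariance, extend $f$ and $f'$ to adjoint equivalences. Lift the edge $(f,f')$ to an edge ending at $v$. The underlying square of this edge is the one required. ∎

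**Remark.** The body of [Mo] states that the counit is a trivial fibration. This follows from (b). The counit is bijective on objects, and the lifts $\hat z$ show that it is full on arrows. It is fully faithful on squares because every weak equivalence is. Indeed, in [MSV, §3] the weak equivalences are the maps inducing double biequivalences between certain replacements $\mathbb A^{\mathrm{whi}}$, and the natural maps $\mathbb A\to\mathbb A^{\mathrm{whi}}$ are fully faithful on squares.

## 6. The consequence for 2-categories

This section is not needed for Theorem A.

For a 2-category $\mathcal A$, let $\mathbb H^\simeq\mathcal A$ be the following double category. Its horizontal arrows are the 1-cells of $\mathcal A$, and its vertical arrows are the adjoint equivalences. Its squares with top $f$, bottom $f'$, left side $u$ and right side $v$ are the 2-cells $f|v\Rightarrow u|f'$.

As in [Mo], we quote two results.

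* In Lack's model structure on $2\mathrm{Cat}$ [La], all objects are fibrant and the weak equivalences are the biequivalences. The trivial fibrations are the biequivalences that are surjective on objects and full on 1-cells. The generating trivial cofibrations are monomorphisms with cofibrant domains.
* The functor $\mathbb H^\simeq$ is right Quillen, and its derived counit is a biequivalence [MSV, Theorem 6.6]. Its left adjoint $L^\simeq$ does not change the set of objects.

Let $2\mathrm{CSS}$ be the localisation of $\mathrm{DblCat}^h_\infty$ whose fibrant objects are the fibrant $X$ with $X_{0,\bullet}$ essentially constant and every $X_{m,\bullet}$ complete.

**Theorem B** (Moser [Mo, Theorem B]). *The functor $R=\mathbb N\mathbb H^\simeq\colon2\mathrm{Cat}\to2\mathrm{CSS}$ is right Quillen and homotopically fully faithful. Lack's model structure is right-induced along it.*

*Proof.* Put $L=L^\simeq\mathbb C$. By Theorem A and (H2), $R$ is right Quillen once we check the two extra conditions for $X=R\mathcal A$.

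*Constancy.* A double functor $\mathbb VO(k)\to\mathbb H^\simeq\mathcal A$ amounts to a 2-functor $O(k)\to\mathcal A$ with an adjoint equivalence extending the image of each $e_{ij}$. Hence $L(\Delta^0\boxtimes\Delta^k)\cong\widetilde O(k)$, which is biequivalent to a point by Lemma 1. So $X_{0,\bullet}$ is essentially constant, and in particular complete.

*Completeness.* Complete Segal spaces are closed under homotopy pullbacks. By the horizontal Segal condition, it therefore suffices to treat $X_{1,\bullet}$. The Reedy fibration $X_{1,\bullet}\to X_{0,\bullet}\times X_{0,\bullet}$ has essentially constant base, so it suffices to treat its fibre over each pair of objects $(a,b)$.

The $(k,n)$-simplices of this fibre are the maps $\mathbb VO(k)\otimes\mathbb E_n\to\mathbb F$, where $\mathbb F$ is the fibre over $(a,b)$ of
$$[\mathbb H[1],\mathbb H^\simeq\mathcal A]\to\mathbb H^\simeq\mathcal A\times\mathbb H^\simeq\mathcal A.$$
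By the definition of the internal hom, the objects, vertical arrows, horizontal arrows and squares of $\mathbb F$ are respectively the objects, morphisms, isomorphisms and commutative squares of the category $\mathcal A(a,b)$. Since $\mathbb VO(k)\otimes\mathbb E_n$ is chaotic, a map from it to $\mathbb F$ is a functor $[k]\times I[n]\to\mathcal A(a,b)$. Here $I[n]$ is the contractible groupoid on $n+1$ objects. So the fibre is Rezk's classifying diagram of $\mathcal A(a,b)$, which is complete [Re, Proposition 6.1].

*The counit.* By Theorem A(b), $\mathbb C\mathbb N\mathbb H^\simeq\mathcal A$ is a cofibrant replacement of $\mathbb H^\simeq\mathcal A$. So the counit $\varepsilon_{\mathcal A}\colon LR\mathcal A\to\mathcal A$ is the derived counit of $L^\simeq\dashv\mathbb H^\simeq$, and hence a biequivalence. This proves homotopical full faithfulness. The counit is also bijective on objects and full on 1-cells, so it is a trivial fibration.

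*Right induction.* Both $R$ and $L$ preserve weak equivalences, by Ken Brown's lemma. Naturality of $\varepsilon$ then shows that $R$ reflects them.

Suppose that $RF$ is a fibration, and let $j\colon\mathcal S\to\mathcal T$ be a generating trivial cofibration. Then $Rj$ is a monomorphism and a weak equivalence, so $F$ lifts against $LRj$. Choose a section $\sigma$ of $\varepsilon_{\mathcal S}$. Lifting $j$ against $\varepsilon_{\mathcal T}$ gives a section $\sigma'$ of $\varepsilon_{\mathcal T}$ with $\sigma'\circ j=LRj\circ\sigma$. So $j$ is a retract of $LRj$, and $F$ lifts against $j$. Thus $R$ reflects fibrations. ∎
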